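\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\fr}{\mathfrak}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\back}{\backslash}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A relative trace formula identity for non-tempered Hamiltonian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

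\begin{abstract}
Wan compared a relative trace formula for a non-tempered reductive spherical variety with one for a tempered variety of a Levi subgroup, outside types $E$ and $F$ and for locally supercuspidal test functions. He conjectured the same for hyperspherical Hamiltonian spaces. We prove such an identity for all anomaly-free BZSV quadruples, polarized or not, that satisfy an explicit condition on the Weyl group. This covers every split reductive spherical variety, and we determine exactly which of them satisfy the identity for all test functions. It also covers the quadruples in Wan's conjecture, apart from three types of simple factor. For two of these types we give counterexamples.
\end{abstract}

\maketitle

\section{Introduction}
Let $k\subset\BC$ be a number field with adele ring $\BA$, and let $G$ be a split connected reductive $k$-group. We write $[Y]=Y(k)\back Y(\BA)$ and fix a nontrivial character $\psi$ of $\BA/k$. We identify $\fr g$ with $\fr g^*$ by an invariant form $(\,,)$ that is rational and positive definite on cocharacters.

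Let $\Delta=(G,H,\iota,\rho_H)$ be an anomaly-free quadruple in the sense of Ben-Zvi, Sakellaridis and Venkatesh \cite{BSV}. Thus $H\subset G$ is a split connected reductive subgroup commuting with $\iota:\SL_2\to G$, and $\rho_H$ is a symplectic representation of $H$. We do not assume that $\Delta$ is hyperspherical. Let $\fr g=\oplus\fr g_{(i)}$ be the grading defined by $\iota$, let $U_\iota=\exp(\oplus_{i>0}\fr g_{(i)})$, and put
$$R=HU_\iota,\qquad V=\rho_H\oplus\fr g_{(1)}.$$
The quadruple defines a Hamiltonian space $\CM$, fibered over $G/R$, with moment map $\mu$. Fix a Weil representation $\omega$ of $R(\BA)$ on the Schr\"odinger space $\CS_V$, with its $R(k)$-invariant theta functional $\theta$. The period attached to $\Delta$ is the integral over $[R]$ against $\theta(\omega(r)\varphi)$, where $\varphi\in\CS_V$. For $\Delta=(G,H,1,0)$ we have $\CM=T^*(G/H)$, and this is the usual $H$-period.

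A non-tempered period can often be compared with a tempered period on a Levi subgroup. The idea goes back to Jacquet and Rallis \cite{JR}, and Jiang, Mao and Rallis treated further examples (see \cite{JMR} and the references in \cite{W}). Wan \cite[Theorem 1.3]{W} proved such a comparison, for locally supercuspidal test functions, for 27 families of spherical varieties, by computing parabolic orbits in each family. He left open six varieties of types $E$ and $F$, and he conjectured the comparison for all anomaly-free hyperspherical quadruples \cite[Conjecture 1.17]{W}. In this paper we replace the orbit computations by a uniform argument with the moment map.

\subsection{The main results}
For a general point $m\in\CM$, the element $\mu(m)$ is semisimple, and the derived group $G_0'$ of its centralizer $G_0$ fixes $m$ (Lemma \ref{structure}). For a spherical variety $X$, the Levi subgroup $G_0$ is the usual $L(X)$. Let $T\subset G_0$ be a maximal torus, let $\Phi_0\subset\Phi$ be the roots of $G_0\subset G$, and let $W_0\subset W$ be the Weyl groups. Let $\rho_0$ be the half sum of a positive system of $\Phi_0$, and let $\lambda:\Gm\to T\cap G_0'$ correspond to a positive multiple of $\rho_0$. After conjugation, $m$ lies over the base point of $G/R$ and $\lambda$ takes values in a split maximal torus of $H$. Put
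$$L=Z_G(\lambda),\qquad H_L=H\cap L,\qquad \Delta_L=(L,H_L,\iota,\rho_H^\lambda),$$
where the superscript denotes fixed vectors. The root system $\Phi_L$ of $L$ consists of the roots orthogonal to $\rho_0$, and its Weyl group $W_L$ is the stabilizer of $\rho_0$. The quadruple $\Delta_L$ is tempered, in the sense that its general moment is regular semisimple (Lemma \ref{ML}).

Let $\nu$ be a $k$-cocharacter of $H$ with $Z_G(\nu)=L$ and $V^\nu=V^\lambda$, for example $\nu=\lambda$. Let $Q=LU$ be the parabolic subgroup on which $\nu$ has nonnegative weights, and let $V_+\subset V$ be the sum of the positive weight spaces. For the models in \cite[Table 1]{W}, every parabolic subgroup with Levi factor $L$ arises in this way. Let $N=N_LU$ be a maximal unipotent subgroup, and let $\xi$ be a character of $[N]$ that is trivial on $U$ and generic on $N_L$.

For $f\in C_c^\infty(G(\BA))$ and $\varphi\in\CS_V$, put $\phi(g)=\int_{R(\BA)}f(r^{-1}g)\,\omega(r)\varphi\,dr$. Taking the $\Delta$-period and the $(N,\xi)$-period of the kernel $K_f$ gives
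$$I(\phi)=\int_{[N]}\sum_{\gamma\in R(k)\back G(k)}\theta(\phi(\gamma n))\,\xi(n)\,dn.$$
We define $J$ by the same formula for $\Delta_L$ and $(N_L,\xi)$.

\begin{defn}
Realize $\CS_V$ as a space of $\CS_{V^\lambda}$-valued functions on $(V/V_+^\perp)(\BA)$, and let $\ev$ be evaluation at $0$. The transfer of $\phi$ is
$$\CF\phi(l)=\int_{(R\cap U)(\BA)\back U(\BA)}\ev(\phi(ul))\,du,\qquad l\in L(\BA).$$
It transforms under $(R\cap L)(\BA)$ by a Weil representation for $\Delta_L$.
\end{defn}

\begin{defn}
We call $f$ \emph{locally $L$-cuspidal} if it is a finite sum of functions $f_v\otimes f^v$, with $v$ a finite place, such that $\int_{U'(k_v)}f_v(gu)\,du=0$ for all $g$ and the unipotent radical $U'$ of every parabolic $k_v$-subgroup properly contained in $Q$.
\end{defn}

The locally $L$-supercuspidal functions of \cite{W} have this property. Consider the following conditions. The first implies the second.
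\begin{itemize}
\item[(W1)] Every $w\in W$ with $w\Phi_0\cap\Phi_L=\emptyset$ lies in $W_LW_0$.
\item[(W2)] Every $w\in W$ with $w\Phi_L=\Phi_L$ lies in $W_LW_0$.
\end{itemize}

\begin{thm}\label{main}
Let $\Delta$ be an anomaly-free quadruple.
\begin{enumerate}
\item If {\rm(W1)} holds, then $I(\phi)=J(\CF\phi)$ for all $f$ and $\varphi$.
\item If {\rm(W2)} holds, then $I(\phi)=J(\CF\phi)$ for all locally $L$-cuspidal $f$ and all $\varphi$.
\item If $\Delta=(G,H,1,0)$ and {\rm(W1)} fails, then $I(\phi)\ne J(\CF\phi)$ for some $f$.
\end{enumerate}
\end{thm}

Suppose $\Delta=(G,H,1,0)$. Let $\delta$ be the modular character of $H\cap Q$, let $K_H\subset H(\BA)$ be a good maximal compact subgroup, and put $f^Q(l)=\int_{K_H}\int_{U(\BA)}f(\kappa lu)\,du\,d\kappa$. By the Iwasawa decomposition, the identity $I(\phi)=J(\CF\phi)$ reads
\begin{equation}\label{explicit}
\int_{[N]}\int_{[H]}K_f(h,n)\xi(n)\,dh\,dn=\int_{[N_L]}\int_{[H_L]}K_{f^Q}(h,n)\delta(h)^{-1}\xi(n)\,dh\,dn.
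\end{equation}
When $\delta$ extends to a character $\chi$ of $[L]$, as is assumed in \cite{W}, the right side is Wan's $J(\CF_\chi(f))$. Both sides are continuous in $f$, so we may allow Schwartz functions.

\begin{cor}\label{spherical}
Let $G/H$ be any split reductive spherical variety, types $E$ and $F$ included. Then \eqref{explicit} holds for all locally $L$-cuspidal Schwartz functions. It holds for all Schwartz functions if and only if $\langle\rho_0,\beta^\vee\rangle\in\mathbb Z$ for every short root $\beta$ of $G$. Here all roots of a simply laced factor count as short.
\end{cor}

\begin{rmk}
In the numbering of \cite{W}, a restriction on $f$ is therefore needed exactly for Models 1, 4 ($k>0$), 9, 11, 12, 13, 15, 21 ($p\ge2$) of Table 1 and Models 1, 3 of Table 2. Model 9 should be removed from the list in \cite[Remark 1.5]{W}; for $n=1$ it is Model 1 up to isogeny and center. For Model 4 of Table 2, our $L$ has type $A_5$, whereas that table gives type $2A_2$.
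\end{rmk}

To prove Theorem \ref{main}, we write the constant term along $U$ as a sum over \emph{cells}. For $\Delta=(G,H,1,0)$ these are the double cosets $Q(k)\back G(k)/H(k)$. Each nonempty cell gives a Hamiltonian $L$-space. We call the cell \emph{generic} if this space has a regular moment, and \emph{cuspidal} if it supports a nonzero period of a cusp form. The \emph{principal} cells are those that add up to $J(\CF\phi)$. Precise definitions are in Section 2. The following takes the place of \cite[Proposition 1.4]{W}.

\begin{prop}\label{mainprop}
\begin{enumerate}
\item Under {\rm(W1)}, every generic cell is principal.
\item Under {\rm(W2)}, every cell that is generic and cuspidal is principal.
\end{enumerate}
\end{prop}

\subsection{The relation with the relative Langlands duality and Wan's conjecture}
The $\SL_2$ in the conjectural dual $\hat\Delta$ is the homomorphism $\hat\iota$ that is principal in the dual of $G_0$ \cite[Section 2.2]{TWZ}. Its diagonal cocharacter is $2\rho_0$, so our $L$ is the Levi subgroup in Wan's conjecture. The quadruple on $L$ in that conjecture is the dual of $\hat\Delta_{red}$. Since the duality is conjectural, we take $\Delta_L$ as its definition. This agrees with the pairs in \cite[Table 1]{W}.

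\begin{thm}\label{conj}
\begin{enumerate}
\item Suppose that $\hat\iota$ occurs in some hyperspherical quadruple for $\hat G$, as it does whenever $\Delta$ has a dual. Then {\rm(W2)} holds, and so $I(\phi)=J(\CF\phi)$ for all locally $L$-cuspidal $f$, unless for some simple factor of $G$ the pair $(\Phi,\Phi_0)$ has type
$$(A_{2r},A_{2r-1}),\qquad(A_5,2A_1)\qquad\text{or}\qquad(E_6,2A_1).$$
\item The conjectured identity is false for the anomaly-free hyperspherical quadruples
$$(\GL_{2r+1},\GL_{2r+1},1,\std\oplus\std^*)\ \ (r\ge1),\qquad(\SL_6,\SL_6,1,\wedge^3\oplus\std\oplus\std^*).$$
For every parabolic subgroup with Levi factor $L$ there is a $\xi$ for which it fails, and no twist of the transfer by a character repairs it.
\end{enumerate}
\end{thm}

\begin{rmk}
We do not decide the type $(E_6,2A_1)$. The sense in which part (1) proves the conjecture also needs two comments. A Weil representation is determined only up to a character of $H_L$, and we use the one that $\CF$ produces, as in \eqref{explicit}. Also, $\CF\phi$ has compact support modulo $H_L(\BA)$ when $\iota=1$, but for $\iota\ne1$ we claim only that $J(\CF\phi)$ converges absolutely.
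\end{rmk}

The unfolding in Section 2 follows \cite{JR,W}. The use of regular moments to detect Whittaker coefficients is due to Sakellaridis \cite[Appendix]{P}. Lemma \ref{structure} adapts results of Knop \cite{K1,K2} to the spaces we need, and Lemma \ref{twist} is in the spirit of the vanishing theorems of Ash, Ginzburg and Rallis \cite{AGR}.

\subsection{Organization of the paper}
Section 2 deduces Theorem \ref{main}(1) and (2) from Proposition \ref{mainprop}, which is proved in Section 3. Section 4 studies (W1) and (W2). Section 5 proves Theorem \ref{main}(3) and Theorem \ref{conj}(2).

\section{The proof of the relative trace formula identity}

\subsection{Data}
Let $V$ be a symplectic space in characteristic zero, and let $\Jac(V)$ be the semidirect product of $\mathrm{Sp}(V)$ and the Heisenberg group. It acts on $V$ by affine maps, with an equivariant moment map $\mu_V$ that equals $1$ on the generator of the center. A \emph{datum} $D=(R,V)$ for $G$ is a connected subgroup $R\subset G$ with a homomorphism $R\to\Jac(V)$. It defines a smooth irreducible Hamiltonian space
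$$\CM(D)=G\times^R\{(\eta,v)\in\fr g\times V:\ \eta|_{\fr r}=\mu_V(v)\},\qquad\mu[g,\eta,v]=g\eta,$$
whose fibers over $G/R$ are affine spaces. We call $D$ \emph{admissible} if $G/R$ is quasi-affine and $V$ has even Dynkin index along every geometric homomorphism $\SL_2\to R$. The standard representation has index $1$.

The quadruple $\Delta$ gives a datum with $\CM(D)=\CM$ \cite[Section 3]{BSV}. It is admissible: $G/R$ is quasi-affine because $H$ is reductive and acts trivially on $\det\fr u_\iota$, and the indices are even because $\Delta$ is anomaly-free.

Over $k$, a Weil representation for $D$ is a lift $\otimes\omega_v$ to $R(\BA)$ of the projective Weil representation, which is the canonical lift on unipotent subgroups and makes $\theta$ invariant under $R(k)$.

Let $E\subset V$ be isotropic. We view $y\in V/E^\perp$ as an affine subspace of $V$, and identify $V_y=y/E$ with $E^\perp/E$ by choosing an origin. The stabilizer of $y$ in $\Jac(V)$ maps to $\Jac(V_y)$, compatibly with moment maps. The mixed model realizes $\CS_V$ as sections over $V/E^\perp$ with fibers $\CS_{V_y}$. The stabilizer of $y$ acts on the fiber by a Weil representation, and
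\begin{equation}\label{mixed}
\theta=\sum_{y\in(V/E^\perp)(k)}\theta_y,\qquad\theta_y=\theta_{V_y}\circ\ev_y .
\end{equation}
Signs are chosen so that, for $E$ Lagrangian, a unipotent group fixing $y$ acts on the fiber by $\psi\circ\mu_V(y)\circ\log$.

\begin{lem}\label{lift}
Let $\Gamma\to\Jac(V)$ be a homomorphism whose linear part preserves $E$, and let $v\in y$. Suppose $\eta\in\mathrm{Lie}(\Gamma)^*$ agrees with $\mu_V(v)$ on $\mathrm{Lie}(\Gamma_y)$. Then the $e\in E$ with $\mu_V(v+e)=\eta$ form a coset of a subspace that depends only on $y$.
\end{lem}
\begin{proof}
For $X\in\mathrm{Lie}(\Gamma)$ we have $\mu_V(v+e)(X)=\mu_V(v)(X)\pm\langle Xv,e\rangle$. The resulting map $E\to(\mathrm{Lie}(\Gamma)/\mathrm{Lie}(\Gamma_y))^*$ is dual to the injection $X\mapsto Xv\in V/E^\perp$, so it is onto.
\end{proof}

\subsection{Cells}
In this subsection $D$ is any datum over a field $k'$ of characteristic zero, and $Q=LU$ is any parabolic subgroup of the split group $G$. Choose a representative $x$ of each double coset in $Q(k')\back G(k')/R(k')$. When working at $x$ we identify $R$ with $xRx^{-1}$. Put $Q_x=Q\cap R$, and choose a maximal isotropic subspace $E\subset V$ among those stable under the linear action of $Q_x$.

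The group $(Q_x\cap Z_LU)^\circ$ acts trivially on $E^\perp/E$. Indeed, by maximality every $Q_x$-stable subspace of $E^\perp/E$ is nondegenerate. The orthogonal complement of the $(Q_x\cap U)$-fixed space has no fixed vector, so it is zero. A nonzero weight of the central split torus $((Q_x\cap Z_LU)/(Q_x\cap U))^\circ$ would then give a stable isotropic subspace.

A \emph{cell} is a pair $z=(x,y)$, with $y\in(V/E^\perp)(k')$ taken up to $Q_x(k')$. Let $Q_z\subset Q_x$ be the stabilizer of $y$. Then $U_z=Q_z\cap U$ maps into the Heisenberg group of $V_y$. If its image contains the center, we call the cell \emph{empty}. Otherwise the image projects isomorphically onto an isotropic subspace $E_z$, and
$$y^\flat=\{v\in V_y:\ \mu_{V_y}(v)|_{\fr u_z}=0\}$$
is a $Q_z$-stable coset of $E_z^\perp$. Put $V'=y^\flat/E_z$ and $R'=Q_z^\circ/U_z\subset L$. Since $U_z$ maps trivially to $\Jac(V')$, we get a datum $D'=(R',V')$ for $L$. Let $\CM'=\CM(D')$, with moment map $\mu'$. The variety
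$$C=Q\times^{Q_z^\circ}\{(\eta,v)\in\fr q\times y:\ \eta|_{\fr r}=\mu_V(v)\}$$
has natural $Q$-equivariant maps $i:C\to\CM$ and $\pi:C\to\CM'$, and $\mu'\circ\pi$ is the projection of $\mu\circ i$ from $\fr q$ to $\fr l$. If $k'$ is algebraically closed, the sets $i(C)$ cover $\mu^{-1}(\fr q)$.

\begin{lem}\label{cell}
Let $z$ be a nonempty cell.
\begin{enumerate}
\item Geometrically, $\pi$ is surjective with connected fibers. A torus of $L$ that fixes $m'\in\CM'$ fixes a point of $\pi^{-1}(m')$.
\item The torus $A=(R'\cap Z_L)^\circ$ maps trivially to $\Jac(V')$. If $V$ has even Dynkin indices, so does $V'$.
\end{enumerate}
\end{lem}
\begin{proof}
We lift $m'=[1,\eta',v']$ in three steps. First lift $v'$ to $y^\flat$. Next use Lemma \ref{lift} to choose $v\in y$ above it with $\mu_V(v)=\eta'$ on $\fr q\cap\fr r$. Finally choose $\eta\in\fr g^*$ extending $\eta'$ on $\fr q$ and $\mu_V(v)$ on $\fr r$. At each step the choices form an affine space. The whole fiber is a bundle over $U/U_z$ with this space of choices as its fiber, so it is connected.

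A torus fixing $m'$ lies in $R'$, and is $U$-conjugate to a torus of $Q_z^\circ$. The latter acts affinely on the choices at each step, so it has a fixed point. This proves (1).

The torus $A$ acts trivially on $E^\perp/E$, so it maps to a unipotent group, hence trivially. A homomorphism $\SL_2\to R'$ lifts to $Q_z$, and along the lift $V\cong V'\oplus Y\oplus Y^*$ for some $Y$.
\end{proof}

\subsection{Unfolding}
We return to the setting of Theorem \ref{main}. For the trivial double coset we take $x=1$ and $E\supset V_+$. For a nonempty cell, $\omega$ induces a Weil representation $\omega'$ for $D'$. Let $R_1$ be the identity component of the common kernel of the $k$-characters of $R'$. Since $L/R_1$ is quasi-affine, the norms of $[R_1]$ and $[L]$ are polynomially equivalent on $[R_1]$ \cite[Proposition A.1.1]{B}. Hence
\begin{equation}\label{period}
\int_{[R_1]}\theta(\omega'(r)\varphi')\Psi(r)\,dr
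\end{equation}
converges, and is continuous, for Schwartz functions $\Psi$ on $L(k)\back L(\BA)^1$.

\begin{defn}
A cell is \emph{principal} if $x=1$ and $y\subset V_+^\perp$. A nonempty cell is \emph{generic} if $\mu'(\CM')$ contains a regular element of $\fr l$. It is \emph{cuspidal} if \eqref{period} is nonzero for some $\varphi'$ and some cusp form $\Psi$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
For a cell $z$ and $l\in L(\BA)$ put
$$\Theta_z(l)=\int_{[U]}\sum_{\gamma\in Q_z(k)\back Q(k)}\theta_y(\phi(x^{-1}\gamma ul))\,du,\qquad I_z=\int_{[N_L]}\Theta_z(n)\xi(n)\,dn .$$
As $G/R$ is quasi-affine, the sum over $R(k)\back G(k)$ defining $I(\phi)$ is finite on compact sets. By \eqref{mixed} we get $I(\phi)=\sum_zI_z$, and all sums and integrals converge absolutely.

The sum of the $\theta_y$ with $y\subset V_+^\perp$ is $\theta\circ\ev$. Moreover $R\cap Q=(R\cap L)\ltimes(R\cap U)$, and $\ev$ is $(R\cap U)(\BA)$-invariant. Thus the principal cells contribute exactly $J(\CF\phi)$. By Proposition \ref{mainprop}, it remains to prove two claims.

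\emph{If $I_z\ne0$, then $z$ is generic.} Split the sum over $\gamma$ into $N(k)$-orbits. After translating $(x,y)$ by an element of $Q(k)$, the integral of $\theta_y\circ\omega(n)$ against $\xi$ over $[N\cap Q_z]$ is nonzero. Expand $\theta_{V_y}$ by \eqref{mixed} along an $(N\cap Q_z)$-stable Lagrangian. Some coset of this Lagrangian must satisfy $\mu_{V_y}=-d\xi$ on the Lie algebra of its stabilizer in $N\cap Q_z$. Two applications of Lemma \ref{lift} give $v\in y$ with $\mu_V(v)=-d\xi$ on $\fr n\cap\fr r$. Choose $\eta$ extending $-d\xi$ on $\fr n$ and $\mu_V(v)$ on $\fr r$. Then $\eta\in\fr q$, the cell is nonempty, and $(\eta,v)$ is a point of $C$. The projection of $\eta$ to $\fr l$ restricts to a generic character of $\fr n_L$, so it is regular by Kostant's theorem.

\emph{If $f$ is locally $L$-cuspidal and $\Theta_z\ne0$, then $z$ is cuspidal.} We may assume $f=f_v\otimes f^v$. The map $f_v\mapsto\Theta_z$ factors through the $U(k_v)$-coinvariants of $C_c^\infty(G(k_v))$. The image of $f_v$ there is killed by every proper Jacquet functor of $L(k_v)$. So $\Theta_z$ is fixed by the cuspidal idempotent of the Bernstein center of $L(k_v)$. This idempotent preserves $C_c^\infty([L])$. Hence $\int_{[L]}\Theta_z\Psi\ne0$ for some cuspidal $\Psi\in C_c^\infty([L])$.

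Unfold this pairing to $Q_z(k)\back Q(\BA)$, and integrate first over the preimage of $R_1$ in $Q_z$. The integral of $\theta_y$ over $[U_z]$ is zero for an empty cell, and is $\theta_{y^\flat}\circ\ev_y$ otherwise. So \eqref{period} is nonzero for some $\varphi'$ and some translate of $\Psi$. Cusp forms span a dense subspace of the cuspidal Schwartz functions on $L(k)\back L(\BA)^1$, and the claim follows.
\end{proof}

\section{The proof of Proposition \ref{mainprop}}
Geometric arguments in this section take place over $\BC$.

\subsection{The general moment}
For a Levi subgroup $G_1$, let $\Sigma(G_1)$ be the set of points $m$ with $\mu(m)\in\fr g_1$ and $Z_G(\mu(m)_s)\subset G_1$, where the subscript denotes the semisimple part. By the cross-section theorem of Guillemin and Sternberg, $\Sigma(G_1)$ is a smooth Hamiltonian $G_1$-space, and the map from $G\times^{G_1}\Sigma(G_1)$ to the whole space is \'etale.

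\begin{lem}\label{fixed}
Let a connected semisimple group $K$ act on a quasi-affine Hamiltonian space. Suppose the image of its moment map $\mu_K$ lies in a closed invariant cone that contains no coroot. If $\mu_K(m)=0$ and a maximal torus of $K$ fixes $m$, then $K$ fixes $m$.
\end{lem}
\begin{proof}
The image of $d\mu_K$ at $m$ is $\fr k_m^\perp$, and it lies in the cone. If neither of the roots $\pm\alpha$ occurred in $\fr k_m$, this image would contain $e_\alpha+e_{-\alpha}$, which is conjugate to $\alpha^\vee$. So $K_m$ is parabolic. A complete orbit in a quasi-affine variety is a point.
\end{proof}

\begin{lem}\label{structure}
Let $D$ be a datum for $G$.
\begin{enumerate}
\item There is a subtorus $S\subset T$ such that the semisimple parts of the moments of $\CM(D)$ are exactly the conjugates of elements of $\fr a=\fr t\cap\fr s^\perp$.
\item Suppose $D$ is admissible. Put $G_0=Z_G(\fr a)$ and $\Sigma=\Sigma(G_0)$, and let $\fr z_0$ be the center of $\fr g_0$. Then $\mu(\Sigma)\subset\fr z_0$, and $G_0'$ acts trivially on $\Sigma$.
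\end{enumerate}
\end{lem}
\begin{proof}
(1) Every moment is conjugate into a Borel subalgebra, so we use cells for a Borel subgroup. By Lemma \ref{cell}(2), a nonempty cell has $R'$ equal to a subtorus $S_z\subset T$ and $\mu'(\CM')=\fr t\cap\fr s_z^\perp$. Hence the image of $\CM(D)$ in $\fr t/W$ is the union of the images of countably many rational subspaces. It is also irreducible and constructible, so it equals one of these images.

(2) Put $K=G_0'$. Its maximal torus $K\cap T$ lies in $S$. By (1) and a dimension count, $Z_G(\mu(m)_s)=G_0$ for $m\in\Sigma$. So $\mu_K$ takes nilpotent values on $\Sigma$.

Take $\zeta\in\fr a$ with centralizer $G_0$. By Lemma \ref{cell}(1), there is an $S$-fixed point $m$ with $\mu(m)\in\zeta+\fr n$. Conjugating by the centralizer of $S$ in $N$, we may assume $\mu(m)_s=\zeta$. The nilpotent part then commutes with $\fr s+\fr a=\fr t$, so $\mu(m)=\zeta$. By Lemma \ref{fixed}, $K$ fixes $m$.

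The moment map of the representation $T_m\Sigma$ of $K$ is the quadratic term of $\mu_K$, so it also takes nilpotent values. Suppose $\varpi\ne0$ is a weight, and take vectors $v_\pm$ of weights $\pm\varpi$ that pair to $1$. The moment of $v_++v_-$ lies in $\pm\varpi+\fr k_{2\varpi}+\fr k_{-2\varpi}$. It is nilpotent only if $2\varpi$ is a root and the $\fr k_{2\varpi}$-component is nonzero. That component is a quadratic form in $v_+$, with no nontrivial zero, so $\varpi$ has multiplicity one. Roots divisible by $2$ in the weight lattice are proportional or orthogonal. Therefore the $\SL_2$ of the root $2\varpi$ acts on $T_m\Sigma$ with index $1$. But as representations of this $\SL_2$,
$$\fr g/\fr g_0\oplus T_m\Sigma\cong T_m\CM(D)\cong\fr g/\fr r\oplus(\fr g/\fr r)^*\oplus V,$$
and $\fr g/\fr g_0$ is the sum of a representation and its dual. This contradicts admissibility.

So $K$ acts trivially on the component of $\Sigma$ through $m$, and $\mu_K=0$ there. Thus the general moment of $\CM(D)$ is semisimple. On every component of $\Sigma$, the general value of $\mu_K$ is then both semisimple and nilpotent. Hence $\mu_K=0$ on $\Sigma$, and $K$ acts trivially.
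\end{proof}

We now return to $\CM$. An element of $N_W(\Phi_0)$ that preserves the positive system fixes $\rho_0$. Hence
\begin{equation}\label{normalizer}
N_W(\Phi_0)=(W_L\cap N_W(\Phi_0))\,W_0 .
\end{equation}

\begin{lem}\label{ML}
Every connected component of $\CM^\lambda$ is the space of an admissible datum for $L$. The component $\CM_L$ over the base point of $G/R$ is the space of $\Delta_L$, and it equals $\overline{L\Sigma}$. A cell for which $i(C)$ meets $\CM_L$ is principal.
\end{lem}
\begin{proof}
The components of $(G/R)^\lambda$ are $L$-orbits. Over the orbit of a point with stabilizer $R$, the fixed locus is $\CM(R\cap L,V^\lambda)$. This datum is admissible, since the positive and negative parts of $V$ are dual.

The open set $G\Sigma\cong G\times^{N_G(G_0)}\Sigma$ is irreducible, so $N_W(\Phi_0)$ permutes the components of $\Sigma$ transitively. By \eqref{normalizer}, $L\Sigma$ is irreducible. It is open in $\CM^\lambda$, because $L$-orbits are open in $(G/N_G(G_0))^\lambda$. By our choice of $\lambda$, its closure is $\CM_L$.

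If $i(C)$ meets $\CM_L$, then $x\in Q(\BC)R(\BC)$. The group $R(k)$ is transitive on the rational points of $(R\cap Q)\back R$, because $H\cap Q$ is parabolic in $H$ and $U_\iota$ is unipotent. So $x=1$. A $Q_x$-translate of $y$ meets $V^\lambda$, and $V_+^\perp\supset V^\lambda+E^\perp$ is stable under the affine action of $Q_x$. Hence $y\subset V_+^\perp$.
\end{proof}

Conjugating $G_0$ by $L(\BC)$ does not change $\lambda$ or $\CM_L$. From now on we take $T$ to be a split maximal $k$-torus of $L$.

\subsection{The proof of the first part}
Assume (W1). We first show:
\begin{equation}\label{claim}
\text{if $\eta\in\mu(\CM)\cap\fr q$ has regular projection $\eta'\in\fr l$, then $\eta'_s\in L\fr z_0$.}
\end{equation}
Let $\fr u_0$ be the nilradical of a parabolic subalgebra with Levi factor $\fr g_0$. The closed set $G(\fr z_0+\fr u_0)$ contains $\mu(\CM)$. By the Bruhat decomposition, after $Q$-conjugation $\eta\in w(\fr z_0+\fr u_0)$ for some $w\in W$. Then $\eta'\in w\fr z_0+(\fr l\cap w\fr u_0)$. This space lies in the solvable radical of a parabolic subalgebra of $\fr l$ whose Levi factor has roots $w\Phi_0\cap\Phi_L$. Such a radical contains a regular element only if the parabolic is a Borel. So $w\in W_LW_0$, which gives \eqref{claim}.

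Let $z$ be a generic cell. Since $\lambda\perp\fr z_0$, \eqref{claim} shows that $(\mu',\lambda)=0$ on a dense subset of $\CM'$. So $\lambda$ acts trivially on $\CM'$. By Lemma \ref{cell}(1), $i(C)$ contains a $\lambda$-fixed point whose moment is regular in $\fr l$. Let $\Omega$ be its component in $\CM^\lambda$. By Lemmas \ref{structure} and \ref{ML}, the general moment of $\Omega$ is regular semisimple. By \eqref{claim}, some $m\in\Omega$ has a moment $\zeta\in\fr z_0$ that is regular in $\fr l$.

Let $W_\zeta\supset W_0$ be the stabilizer of $\zeta$ in $W$. For $w\in W_\zeta$ the roots in $w\Phi_0$ vanish on $\zeta$, so they are not in $\Phi_L$. Hence $W_\zeta\subset W_LW_0$. As $W_\zeta\cap W_L=1$, we get $W_\zeta=W_0$. Thus $m\in\Sigma$ and $\Omega=\CM_L$, and $z$ is principal.\qed

\subsection{A constraint on cuspidal cells}
Let $z$ be a nonempty cell, and let $\fr a'$ and $S$ be given by Lemma \ref{structure}(1) for $D'$. Choose a $\BQ$-basis $\chi_1,\dots,\chi_n$ of the $k$-characters of $R'$ that are trivial on $A$. We may assume that
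$$r^{-1}v_j=\chi_j(r)v_j\qquad(r\in R')$$
for nonzero rational vectors $v_j$ in representations of $L/Z_L$. Indeed, such characters span, because $L/R'Z_L$ has an ample equivariant line bundle. Embed $R'$ in $\tilde L=L\times\Gm^n$ as the graph of $(\chi_j)$. This gives a datum $\tilde D$ for $\tilde L$.

A power of every $k$-character of $R'$ extends to $\tilde L$. By Chevalley's theorem, $R'$ is therefore the stabilizer of a vector in a representation of $\tilde L$. So $\tilde D$ is admissible. The part of $\CM(\tilde D)$ with moment in $\fr l\oplus0$ is a $\Gm^n$-torsor over $\CM'$.

\begin{lem}\label{twist}
If $z$ is cuspidal, then the subspace attached to $\tilde D$ by Lemma \ref{structure}(1) is $\fr a'\oplus\BC^n$, up to $W_L$.
\end{lem}
\begin{proof}
By the preceding remark, it suffices to show that this subspace contains $0\oplus\BC^n$. Choose $\Psi$ in an irreducible cuspidal representation $\sigma$ such that
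$$P(a)=\int_{[R_1]}\theta(\omega'(ra)\varphi')\Psi(ra)\,dr$$
is not identically zero. This is a function on the abelian group $R'(k)R_1(\BA)\back R'(\BA)$. By Lemma \ref{cell}(2) it is an eigenfunction of $A(\BA)$, and after twisting $\sigma$ we may assume the eigencharacter is unitary. Modulo $A(\BA)$, the map $(|\chi_j|)_j$ from this group to $\mathbb R_{>0}^n$ is proper.

Put $\|a\|=\max_j|\chi_j(a)|^{\pm1}$, and represent $a$ modulo $A(\BA)$ by an element of size polynomial in $\|a\|$. Nonzero rational vectors have height bounded below. Applying this to the $L(k)$-translates of $v_j$, we see that the norm of $ra$ in $[L/Z_L]$ dominates a positive power of $|\chi_j(a)|^{-1}$. Up to a power of $\|a\|$, it also dominates a positive power of the norm of $r$ in $[R_1]$. Cusp forms decay rapidly, and theta series have moderate growth with a fixed exponent. So there is $c$, independent of $\Psi$ and $\varphi'$, such that for all $d>0$
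$$|P(a)|\ll_d\|a\|^c\min(1,|\chi_1(a)|,\dots,|\chi_n(a)|)^d .$$
Hence $P\prod|\chi_j|^{-s_j}$ is integrable modulo $A(\BA)$ for all real $s_j>c$, and its Fourier transform is not identically zero. For each such $s$ we obtain a nonzero functional on $\sigma\otimes\omega'$ that is equivariant under $R'(\BA)$, for a character that is trivial on $R_1(\BA)$ and has absolute value $\prod|\chi_j|^{s_j}$.

Fix a finite place $v$ where $\sigma_v$ is a quotient of a principal series, induced from a character $\vartheta$, and put $F=k_v$. We use the localization theorem \cite[6.9 and 6.15]{BZ}: for an algebraic action, if an equivariant $\ell$-sheaf carries a nonzero invariant distribution, then so does its restriction to some orbit. Apply it first to $R'(F)$ acting on the flag variety of $L$. Then apply it to the stabilizer, acting on the mixed model of $\omega'_v$ along the subspace $E$ of Section 2.2.

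We obtain a cell $(x_1,y_1)$ of $D'$ over $F$, relative to a Borel subgroup of $L$, and a nonzero functional on the fiber at $y_1$ that is equivariant under the stabilizer. It is invariant under unipotent elements, so this cell is nonempty. A maximal torus $S_1$ of the stabilizer is split and acts on the fiber by scalars. Take absolute values at $\gamma(\varpi)$, where $\gamma$ is a cocharacter of $S_1$ and $\varpi$ is a uniformizer. We get
$$\sum_js_j\langle\chi_j,\gamma\rangle\in\Lambda,$$
where $\Lambda\subset\mathbb R$ is a countable $\BQ$-subspace depending only on $\vartheta$ and $\omega'_v$. Choose the $s_j$ linearly independent over $\BQ$ modulo $\Lambda$. Then all $\chi_j$ are trivial on $S_1$.

Embed $F$ in $\BC$ over $k$. The torus of the corresponding cell of $\tilde D$ lies in $T\times1$, so the moment image of that cell contains $0\oplus\BC^n$. This subspace is fixed by $W_L$, and the lemma follows.
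\end{proof}

\subsection{The proof of the second part}
Let $z$ be generic and cuspidal.

\emph{Step 1: the general stabilizer.} The space $\CM(\tilde D)$ has a regular moment. By Lemmas \ref{structure}(2) and \ref{twist}, $\fr a'$ contains regular elements of $\fr l$. So a general point of $\CM'$ is conjugate to a point $m'$ whose moment $\zeta$ is a general element of $\fr a'$. Let $\tilde m\in\CM(\tilde D)$ lie over $m'$. Near $(\zeta,0)$, the moment image of $\CM(\tilde D)$ lies in $L\fr a'\times\BC^n$, which is smooth there with conormal space $\fr s\oplus0$. Therefore $S\times1$ fixes $\tilde m$. This means that $S$ fixes $m'$, and that every $\chi_j$ is trivial on $S$ when $R'$ is conjugated to the stabilizer of the image of $m'$ in $L/R'$.

\emph{Step 2: a canonical cocharacter.} Put $G_\zeta=Z_G(\zeta)=Z_G(\fr a')$ and $K=[G_\zeta,G_\zeta]$. Then $G_\zeta\cap L=T$, the group $G_\zeta\cap Q$ is a Borel subgroup of $G_\zeta$, and $K\cap T\subset S$. We have
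$$\zeta+\fr u\cong U\times^{U\cap G_\zeta}(\zeta+\fr u\cap\fr g_\zeta).$$
By Lemma \ref{cell}(1), the points $c\in\pi^{-1}(m')$ with $\mu(i(c))_s=\zeta$ therefore form a nonempty connected set. Their images lie in a single component $\Omega$ of $\Sigma(G_\zeta)$.

Since $G\Omega$ is open in $\CM$, the general moment of $\Omega$ has a centralizer that is $G_\zeta$-conjugate to $wG_0w^{-1}$ for some $w\in W$. Change $w$ by the Weyl group of $G_\zeta$ so that $w\lambda$ is dominant for $G_\zeta\cap Q$, and put
$$\tau(m')=w\lambda\in\fr k\cap\fr t\subset\fr s .$$
By \eqref{normalizer}, this does not depend on the choice of $w$.

The construction can be made with $Z_L(\mu'(m'))$ in place of $T$, so it involves no choices. It defines a map $\tau$ from a dense open subset of $\CM'$ to $\fr l$ that commutes with $L$ and with $\mathrm{Aut}(\BC/k)$. The graph of $\tau$ is constructible, because $\Sigma(G_\zeta)$ has finitely many components. Its values lie in finitely many $L$-orbits. After shrinking the open set, $\tau$ is thus an equivariant $k$-morphism onto one orbit $L/Z_L(\tau_0)$, with $\tau_0\in W\lambda$.

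\emph{Step 3: $\tau$ is central in $L$.} A positive multiple of $(\tau_0,\cdot)$ is a character of $Z_L(\tau_0)$. Pull back the associated line bundle by $\tau$. As $\CM'$ is smooth, the pullback extends to an equivariant line bundle on $\CM'$ defined over $k$. The fiber of $\CM'$ over the base point of $L/R'$ is an affine space, on which line bundles are trivial and units are constant. So this bundle comes from a $k$-character $\chi$ of $R'$. By construction, $\chi|_S$ is a positive multiple of $(\tau(m'),\cdot)$.

Over $\BQ$, the character $\chi$ is a combination of the $\chi_j$ and a character $(a,\cdot)$ of $L$, with $a$ a rational cocharacter of $A$. By Step 1, after rescaling $a$, the vector $\tau(m')-a$ is orthogonal to $\fr s$. The torus $A$ acts trivially on $\CM'$ with moment zero, so $a\in\fr s$. Also $\tau(m')\in\fr s$. The form is definite on rational cocharacters, so $\tau(m')=a$ is central in $L$.

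\emph{Step 4: conclusion.} We now have $wLw^{-1}=Z_G(w\lambda)\supset L$, so $w\Phi_L=\Phi_L$. By (W2), $w\in W_LW_0$. After conjugating $m'$ and $S$ by $W_L$, we may assume that $G_0\subset G_\zeta$ and that the general point of $\Omega$ is $K$-conjugate into $\Sigma$. In particular $\lambda$ takes values in $K\cap T\subset S$.

By Lemma \ref{cell}(1), there is an $S$-fixed point $c\in\pi^{-1}(m')$. Put $m=i(c)$. Its moment commutes with $\lambda$, so it equals $\zeta$. Thus $m\in\Omega$ and $\mu_K(m)=0$. The image $\mu_K(\Omega)$ lies in the closure of $K(\fr z_0\cap\fr k)$. This cone contains no coroot: a coroot of $K$ in $\fr z_0$ would be orthogonal to $\lambda$, whereas $G_\zeta\cap L=T$. By Lemma \ref{fixed}, $K$ fixes $m$.

Let $\Omega_0$ be the component of $\Omega^{G_0'}$ through $m$. There is a $K$-equivariant map $\Omega\to T_m\Omega$ that sends $m$ to $0$ and is \'etale at $m$. The general point of $\Omega$, hence of $T_m\Omega$, is fixed by a conjugate of $G_0'$. Since $\Omega_0$ dominates $(T_m\Omega)^{G_0'}$, it follows that $K\Omega_0$ is dense in $\Omega$. So $\Omega_0$ contains a point $m_1\in G\Sigma$. Its moment lies in $\fr g_\zeta\cap\fr l=\fr t$ and commutes with $G_0'$. Hence it lies in $\fr z_0$, and $m_1\in\Sigma$. As $\Omega_0\subset\CM^\lambda$ is connected, $m\in\CM_L$. By Lemma \ref{ML}, $z$ is principal.\qed

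\section{The conditions on the Weyl group}
Both conditions can be checked on each simple factor, so we assume that $\Phi$ is irreducible. Call a root $\beta$ \emph{even} if $\langle\rho_0,\beta^\vee\rangle\in\mathbb Z$, and \emph{odd} otherwise. A \emph{piece} is a weight space of $Z(\hat L)^\circ$ in $\hat{\fr g}/\hat{\fr l}$. The roots whose coroots occur in a given piece have the same parity, so we may speak of even and odd pieces.

\begin{lem}\label{weyl}
\begin{enumerate}
\item If $w\Phi_0$ consists of even roots and is disjoint from $\Phi_L$, then $w\in W_LW_0$. In particular, {\rm(W1)} holds if all roots are even.
\item If some short root is odd, then {\rm(W1)} fails.
\item {\rm(W2)} holds if $L$ is maximal, or if $N_W(\Phi_L)$ preserves parity. The latter is true if no even piece has the same dimension as an odd piece.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Multiplying $w$ on the right by an element of $W_0$, we may assume $\langle w^{-1}\rho_0,\alpha^\vee\rangle\ge1=\langle\rho_0,\alpha^\vee\rangle$ for all simple roots $\alpha$ of $\Phi_0$. As $\rho_0$ is a positive combination of these roots, $(w^{-1}\rho_0,\rho_0)\ge(\rho_0,\rho_0)$. By the Cauchy--Schwarz inequality, $w$ fixes $\rho_0$.

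(2) Let $\beta$ be short and odd. It is not in $\Phi_0$, hence not in its span. For $\alpha\in\Phi_0$ we have $|\langle\beta,\alpha^\vee\rangle|\le1$, so
$$\langle\rho_0,s_\beta\alpha^\vee\rangle=\langle\rho_0,\alpha^\vee\rangle-\langle\beta,\alpha^\vee\rangle\langle\rho_0,\beta^\vee\rangle\ne0.$$
Thus $s_\beta\Phi_0\cap\Phi_L=\emptyset$. But $s_\beta\rho_0\notin W_0\rho_0$, so $s_\beta=s_\beta^{-1}\notin W_LW_0$.

(3) If $L$ is maximal, then $N_W(\Phi_L)$ sends $\rho_0$ to $\pm\rho_0$, and $-\rho_0\in W_0\rho_0$. The second case follows from (1). Finally, $N_W(\Phi_L)$ permutes the pieces and preserves their dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}(1)]
Let $e$ be the nilpotent element of $\hat\iota$, and let $Z$ be the connected centralizer of $\hat\iota$. By the criteria of \cite[Section 3.6]{BSV}, recalled in \cite[Section 2.1]{TWZ}, the hypothesis implies that $(\hat G,Z,\hat\iota,0)$ is coisotropic and that $\hat{\fr g}_{(1)}$ is a multiplicity-free symplectic representation of $Z$. Both properties pass to simple factors. A coisotropic space has dimension at most $\dim\hat G+\operatorname{rk}\hat G$, so
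\begin{equation}\label{ineq}
\dim\hat{\fr g}^e\le2\dim Z+\operatorname{rk}\hat{\fr g}.
\end{equation}
We also use that symplectic subrepresentations of a multiplicity-free representation are multiplicity-free, and that $Y\oplus Y^*$ is multiplicity-free if and only if $Y$ is spherical \cite{K2}.

Suppose (W2) fails. In the classical types, let $a_i$ be the multiplicity of the weight $i$ of $\hat\iota$ in the standard representation, and let $M_p$ be the multiplicity space of the part $p$ in the partition of $e$. The group $N_W(\Phi_L)$ permutes the general linear blocks of $\hat L$ of equal size, with signs outside type $A$. By Lemma \ref{weyl}(3), $a_i=a_j>0$ for some odd $i$ and even $j$.

\emph{Type $A$.} For $p$ odd and $q$ even, $\hat{\fr g}_{(1)}$ contains $\min(p,q)$ copies of $M_p\otimes M_q^*$ together with their duals. Two copies of a nonzero representation are never spherical. So all odd parts equal $1$. Say there are $b$ of them, and let $q_1,\dots,q_m$ be the even parts. Then $1\le b=a_i\le m$, and \eqref{ineq} becomes
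$$(b-1)(2m-b-2)+\sum_{s\ne t}\big(\min(q_s,q_t)-2\delta_{q_s,q_t}\big)\le0 .$$
All terms are nonnegative. If $m=1$, the partition is $(2r,1)$. Otherwise all $q_s=2$, so $b=m$, and then $m=2$. This is the partition $(2,2,1,1)$.

\emph{Types $B$, $C$, $D$.} Here we may take $i,j>0$. (An orthogonal factor with $a_0=2$ is a block of size one, but in the orthogonal case $a_i$ is even for odd $i$.) So there is an odd part $p\ge3$. For each even part $q$, the space $\hat{\fr g}_{(1)}$ contains $\min(p,q)$ copies of the symplectic representation $M_p\otimes M_q$. Three copies have quadratic invariants forming $\fr{so}_3$, so they are not multiplicity-free. Hence all even parts equal $2$, and $a_1=a_j\le a_2$.

One of $a_1,a_j$ is an even number by the parity rule for partitions, so $2\le a_1\le a_2$. Now $\hat{\fr g}_{(1)}$ contains $Y\oplus Y^*$ with $Y=\BC^{a_1}\otimes\BC^{a_2}$. The group $Z$ preserves a quadratic form on one factor and a symplectic form on the other. So $Y$ has a nonconstant invariant and is not spherical, a contradiction.

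\emph{Exceptional types.} By the tables in \cite[Section 13.1]{C}, the non-even orbits satisfying \eqref{ineq} are as follows. There are the orbits $A_1$ in all types, $\tilde A_1$ in $G_2$ and $F_4$, and $2A_1$ in $E_7$ and $E_8$. For these $\hat L$ is maximal. There are six others:
$$\begin{array}{c|cccccc}
\hat{\fr g}&F_4&F_4&E_6&E_7&E_8&E_6\\
e&B_2&C_3&A_3&A_3&A_3&2A_1\\ \hline
\text{type of }\hat L&B_2&A_1&A_3&D_4+A_1&D_6&D_4\\
\text{dimensions of odd pieces}&4&2&4&16&32&8\\
\text{dimensions of even pieces}&1,5&1&1,6&1,8&1,12&8
\end{array}$$
Lemma \ref{weyl}(3) applies to all but the last.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spherical}]
We apply Theorem \ref{main}. If $\Phi_0=\emptyset$ or $\Phi_0=\Phi$, all roots are even. By the classification of reductive spherical subgroups \cite{BP}, the other pairs $(\Phi,\Phi_0)$ on a simple factor are the following, up to automorphism.
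\begin{enumerate}
\item[(a)] $(A_{n-1},A_{r-1})$ with $r$ odd; $(A_{2n-1},nA_1)$; $(B_n,A_2)$ with $n=3,4$; $(C_n,C_r)$; $(D_n,D_r)$; $(D_{2n},nA_1)$; $(E_n,D_4)$ with $n=6,7,8$; $(E_7,(3A_1)'')$.
\item[(b)] $(B_n,B_r)$ and $(C_{2m},mA_1)$.
\item[(c)] $(A_{n-1},A_{r-1})$ with $r$ even and $2\le r\le n-2$; $(C_{2m+r},mA_1+C_r)$ with $m,r\ge1$; $(D_{2m+1},mA_1)$; $(D_n,A_1)$ with $n=4,5$; $(G_2,A_1)$ with $A_1$ long; $(F_4,B_3)$; $(E_6,A_3)$.
\end{enumerate}
In the classical types, $mA_1$ denotes the root system of $\GL_2^m$.

In (a) all roots are even, so (W1) holds. In (b) all short roots are even. By \eqref{normalizer}, (W1) says that the $W$-conjugates of $\Phi_0$ disjoint from $\Phi_L$ form one $W_L$-orbit. For $(B_n,B_r)$ we have $\Phi_L=B_{n-r}$, and the short roots show that there is only one such conjugate. For $(C_{2m},mA_1)$ we have $\Phi_L=\{e_i-e_j\}$. Such a conjugate consists of the roots $\pm(e_i+e_j)$ along a perfect matching, and $W_L$ is transitive on matchings.

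In (c) some short root is odd, so (W1) fails. For the first family, odd pieces have dimension $n-r\ge2$ and even pieces have dimension $1$. For the next two, odd pieces have dimension $2m$ and even pieces have dimension $1$ or $m(2m-1)$. For $(D_n,A_1)$ and $(G_2,A_1)$, the group $L$ is maximal. The last two pairs are the second and third columns of the table above. So (W2) holds in all cases.
\end{proof}

\section{The failure of the identity}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $X=G/H$, and take $w\notin W_LW_0$ with $w\Phi_0\cap\Phi_L=\emptyset$. We may assume that $T$ normalizes $N$. By \cite[Section 3]{K1}, at a general point of $X$ the covectors with moment in $\fr t+\fr n$ project onto a $W$-conjugate of $\fr a$. Take such a point in $G(k)/H(k)$ and a general rational covector, and conjugate by $N(k)$ and $W$. We obtain a rational covector $m$, at a point $x\in G(k)/H(k)$, with $\mu(m)=w\zeta$, where $\zeta\in\fr z_0$ has centralizer $G_0$.

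We claim that $x\notin QH/H$. Otherwise $w\zeta$ is $L$-conjugate to the projection of an element of $\fr q\cap\fr h^\perp$. That projection lies in $\fr l\cap\fr h^\perp\subset\mu(\CM_L)\subset\overline{L\fr z_0}$. Then $w\zeta\in W_L\fr z_0$, and \eqref{normalizer} gives $w\in W_LW_0$, a contradiction.

Since $w\zeta$ is regular in $\fr l$, it is conjugate, under the rational points of the unipotent group opposite to $N_L$, to an element that restricts to $d\xi$ on $\fr n$. After translating $x$ accordingly, $\xi$ is trivial on its stabilizer in $N(\BA)$.

Now $I(\phi)-J(\CF\phi)$ is the integral of $\phi$ against a sum of measures, one for each $N(k)$-orbit of $G(k)/H(k)$ outside $QH/H$. The sum converges absolutely on compact sets. As $N$ is unipotent, these measures live on disjoint $N(\BA)$-orbits. The measure attached to $x$ is nonzero, so the sum is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}(2)]
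Write $V=V_1\oplus Y\oplus Y^*$, with $Y$ the standard representation and $V_1=0$ or $\wedge^3Y$.

In the first case the general stabilizer is $\GL_{2r}$, and $L=T$. In the second, the general stabilizer on $\wedge^3Y$ is $\SL_3\times\SL_3$, so the one on $V$ is $\SL_2\times\SL_2$. Thus $\lambda$ is proportional to $(1,1,0,0,-1,-1)$, and $L=S(\GL_2^3)$. The general orbits have codimension $1$ and $3$ respectively, which equals $\dim\fr a$. So both quadruples are hyperspherical. They are anomaly-free, the first because it is polarized, and the second because $\SL_6$ is simply connected and $V$ has even Dynkin index.

The cocharacter $\lambda$ is central in $L$, lies in $H_L$, and acts trivially on $V^\lambda$. So right translation of $f$ by $\lambda(t)$ multiplies $J(\CF\phi)$ by a nonzero scalar. The same is true of Wan's $J(\CF_\chi(f))$ for every $\chi$. We show that $I$ does not have this property. Since $R=G$, we have $I(\phi)=I_0(\phi(1))$, where
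$$I_0(\varphi)=\int_{[N]}\theta(\omega(n)\varphi)\xi(n)\,dn .$$

Let $Q$ be any parabolic subgroup with Levi factor $L$. Write $Y=\oplus Y_i$, with the blocks of $L$ ordered so that $Q$ preserves each $Y_1\oplus\dots\oplus Y_i$. Choose $j$ such that $\lambda$ is nontrivial on $Y_j$. Put
$$E=(V_1)_+\oplus\bigoplus_{i<j}Y_i\oplus\bigoplus_{i>j}Y_i^*,\qquad V''=E^\perp/E=V_1^\lambda\oplus Y_j\oplus Y_j^*,$$
where $(V_1)_+$ is the positive part for a cocharacter defining $Q$. Then $E$ is isotropic and $Q$-stable, and $U$ acts trivially on $V''$. Let $J''(\varphi'')$ be the $(N_L,\xi)$-coefficient of the theta series on $L$ attached to $\varphi''\in\CS_{V''}$.

Fix a finite place $v$ and put $F=k_v$. In the first case we realize $\CS_{V''}$ on $Y_j$. In the second, $V_1^\lambda=Y_1\otimes Y_2\otimes Y_3$, and we realize it on $\mathrm{Mat}_2\times Y_j$. We need a compactly supported pure tensor $\varphi''$ such that $\varphi''_v$ is cuspidal for $L(F)$ and vanishes near $0\in Y_j$, and such that $J''(\varphi'')\ne0$. In the first case this is clear.

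In the second case, two factors of $\SL_2^3$ act on $\mathrm{Mat}_2$ by left and right multiplication. A maximal unipotent subgroup $N_j$ of $\SL(Y_j)$ acts on $\CS(\mathrm{Mat}_2(F))$ by $\psi(b\det)$. Restricting to determinant one, we see that $\CS(\mathrm{Mat}_2(F))\otimes C_c^\infty(Y_j(F)\smallsetminus0)$ has the quotient
$$C_c^\infty(\SL_2(F))\boxtimes\mathrm{ind}_{N_j(F)}^{\SL_2(F)}\psi ,$$
whose cuspidal part is nonzero. So a nonzero cuspidal $\varphi''_v$ exists. Choose the other components so that the support of $\varphi''$ contains exactly one rational point. The theta series of $\varphi''$ is then cuspidal and nonzero at $1$. As $N_L$ is abelian, $J''(\varphi'')\ne0$ for some generic $\xi$.

In both cases, for a suitable archimedean $t$, the translate $\lambda(t)\varphi''$ is supported so close to $0\in Y_j$ that $J''(\lambda(t)\varphi'')=0$.

Lift $\varphi''$ to a pure tensor $\varphi\in\CS_V$ with $\ev_0\varphi=\varphi''$ and compact support in $V/E^\perp$. By the Bernstein decomposition we may take $\varphi_v$ cuspidal for $L(F)$. Shrink the support in $V/E^\perp$ at another finite place, so that only $y=0$ contributes to \eqref{mixed} on a given compact subset of $Q(\BA)$. Then
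\begin{equation}\label{fail}
I_0(\varphi)=J''(\varphi'')\ne0,\qquad I_0(\omega(\lambda(t))\varphi)=J''(\lambda(t)\varphi'')=0 .
\end{equation}

Finally, take $f_v=e_{K_v}*h$, where $e_{K_v}$ is the idempotent of a small open compact subgroup and $h$ is a compactly supported cusp form on $L(F)$ with $\omega_v(h^\vee)\varphi_v=\varphi_v$. This function is $L$-supercuspidal in the sense of \cite{W}, with matrix coefficients taken to be compactly supported. Take an approximate identity at the other places. Then $\phi(1)$ tends to $\varphi$. By continuity, the conjectured identity would make the second number in \eqref{fail} a nonzero multiple of the first, which is impossible.
\end{proof}

\begin{thebibliography}{TWZ}
\bibitem[AGR]{AGR} A. Ash, D. Ginzburg, S. Rallis, \emph{Vanishing periods of cusp forms over modular symbols}, Math. Ann. 296 (1993).
\bibitem[BSV]{BSV} D. Ben-Zvi, Y. Sakellaridis, A. Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.
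\bibitem[BZ]{BZ} J. Bernstein, A. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).
\bibitem[B]{B} R. Beuzart-Plessis, \emph{Comparison of local spherical characters and the Ichino--Ikeda conjecture for unitary groups}, arXiv:1602.06538.
\bibitem[BP]{BP} P. Bravi, G. Pezzini, \emph{The spherical systems of the wonderful reductive subgroups}, J. Lie Theory 25 (2015).
\bibitem[C]{C} R. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.
\bibitem[JR]{JR} H. Jacquet, S. Rallis, \emph{Symplectic periods}, J. Reine Angew. Math. 423 (1992).
\bibitem[JMR]{JMR} D. Jiang, Z. Mao, S. Rallis, \emph{A relative Kuznietsov trace formula on $G_2$}, Manuscripta Math. 99 (1999).
\bibitem[K1]{K1} F. Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994).
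\bibitem[K2]{K2} F. Knop, \emph{Invariant functions on symplectic representations}, arXiv:math/0506171.
\bibitem[P]{P} D. Prasad, \emph{Generic representations for symmetric spaces}, with an appendix by Y. Sakellaridis, arXiv:1802.01397.
\bibitem[TWZ]{TWZ} G. Tang, C. Wan, L. Zhang, \emph{Anomaly-free hyperspherical Hamiltonian spaces for simple reductive groups}, arXiv:2602.12637.
\bibitem[W]{W} C. Wan, \emph{A relative trace formula identity for non-tempered spherical varieties}, arXiv:2512.03320.
\end{thebibliography}
\end{document}
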